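\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar{\partial}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Deformations of $(p,q)$-forms by counting ranks]
{Deformations of $(p,q)$-forms and ranks of the Fr\"olicher differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wan and Xia proved that if
\[
d_r^{p,q}=0\quad(r\geq1)\qquad\text{and}\qquad d_r^{p-i,q+i}=0\quad(r\geq i\geq1)
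\]
in the Fr\"olicher spectral sequence of a compact complex manifold, then its
$(p,q)$-forms have canonically unobstructed deformations, and all $d_r^{p,q}$
vanish on nearby fibers. We prove this by a dimension count. The total rank of
the listed differentials is a sum of three upper semicontinuous Euler
characteristics, minus a topological constant. When it is zero, none of the
three can drop. The same count shows that the whole hypothesis is open, and it
removes the unobstructedness assumptions from their theorem on higher pages.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Hodge numbers of a compact complex manifold $X$ can drop under small
deformations. They do not drop if the Fr\"olicher spectral sequence of $X$
degenerates at $E_1$. The classical reason is a count: in each degree they add
up to a Betti number, which is constant, and none of them can increase
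\cite[Prop.\,9.20]{Voi02}.

Rao and Zhao \cite[Question\,1.6]{RZ18} asked what controls a single Hodge
number. Xia \cite{Xia22} answered in terms of the following notion. Let
$\pi:(\mathcal X,X)\to(\Delta,0)$ be a complex analytic family over a small
disc, whose fibers $X_t$ are given by Beltrami differentials $\phi(t)$. Fix a
Hermitian metric on $X$, let $G$ be the Green operator of the $\pb$-Laplacian,
and put
\[
L_t:=\mathcal L^{1,0}_{\phi(t)}=i_{\phi(t)}\p-\p\, i_{\phi(t)}.
\]

\begin{definition}\label{def-canonical}
A \emph{canonical deformation} of a $\pb$-closed form $\sigma_0\in A^{p,q}(X)$
is a family $\sigma(t)\in A^{p,q}(X)$, holomorphic in $t\in\Delta$, such that
\[
\sigma(t)=\sigma_0+\pb^*GL_t\sigma(t)\qquad\text{and}\qquad(\pb-L_t)\sigma(t)=0.
\]
The deformations of $(p,q)$-forms are \emph{canonically unobstructed} if each
class in $H^{p,q}_{\pb}(X)$ contains a form that has a canonical deformation.
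\end{definition}

Wan and Xia \cite{WX23} showed by the power series method that a small part of
the condition $E_1=E_\infty$ already forces this property. The purpose of this
note is to obtain their theorem from a count like the classical one.

\subsection{Main results}
\subsubsection{Unobstructed deformations of $(p,q)$-forms}
For a compact complex manifold $Y$ with Fr\"olicher differentials
$d_r^{a,b}(Y):E_r^{a,b}\to E_r^{a+r,b-r+1}$, set
\begin{align*}
\chi^{p,q}(Y)&:=\sum_{i=0}^q(-1)^{q-i}h^{p,i}(Y),\\
\rho^{p,q}(Y)&:=\sum_{r\geq1}\rk d_r^{p,q}(Y)
+\sum_{r\geq i\geq1}\rk d_r^{p-i,q+i}(Y).
\end{align*}
The hypothesis of Wan and Xia is $\rho^{p,q}(X)=0$.

\begin{theorem}[=Theorem \ref{thm-first}+Proposition \ref{prop-canonical}]
\label{thm-first-0}
For every complex analytic family $\pi:(\mathcal X,X)\to(\Delta,0)$ over a
small disc and every $t\in\Delta$,
\begin{equation}\label{eq-main}
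0\leq\chi^{p,q}(X)-\chi^{p,q}(X_t)\leq\rho^{p,q}(X)-\rho^{p,q}(X_t).
\end{equation}
If $\rho^{p,q}(X)=0$, then:
\begin{enumerate}
\item the deformations of $(p,q)$-forms on $X$ are canonically unobstructed;
equivalently, $\chi^{p,q}(X_t)$ does not depend on $t$;
\item $\rho^{p,q}(X_t)=0$ for all $t\in\Delta$; in particular
$d_r^{p,q}(X_t)=0$ for all $r\geq1$.
\end{enumerate}
\end{theorem}

Part (1) and the last clause of part (2) make up the main theorem of
\cite[Thm.\,1.6]{WX23}. The inequality \eqref{eq-main} and the openness of the
whole hypothesis come with the new proof.

\subsubsection{Deformation stability on higher pages}
\begin{theorem}[=Theorem \ref{thm-second}]\label{thm-second-0}
Let $r\geq1$. If $d_\lambda^{p+r-i,q-r+i}(X)=0$ for all $\lambda\geq i\geq1$,
then the same holds on every nearby fiber $X_t$. In particular
$d_\lambda^{p,q}(X_t)=0$ for all $\lambda\geq r$.
\end{theorem}

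This contains the second main theorem of \cite[Thms.\,1.9 and 4.2]{WX23}. That
theorem assumes in addition that $r$-filtered forms are canonically
unobstructed and that an auxiliary dimension is upper semicontinuous.

\subsection{Related works and the idea of the proof}
The proof in \cite{WX23} first restates the hypothesis as a strictness property
of $d$. It then solves an extension equation order by order, and develops a
Hodge theory for filtered forms to make the solution converge. The finite order
step is somewhat shortened in \cite[\S3]{WX25}. None of these steps, and no
lemma of those papers, enters our proof.

We cut the double complex of forms into three blocks: the columns left of $p$,
the column $p$, and the columns right of $p$. The differentials counted by
$\rho^{p,q}$ are exactly those that leave total degree $p+q$ and pass from one
block to another. It follows that, with Euler characteristics truncated at
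degree $p+q$,
\[
\rho^{p,q}=\chi(\text{left block})+\chi(\text{column }p)
+\chi(\text{right block})-\chi(\text{de Rham complex}).
\]
The last term is topological and the other three cannot increase under small
deformations. This identity and its use are the contribution of the note.

The closest earlier argument that we know is Stelzig's \cite[Cor.\,1]{Ste22}.
He proves that $\dim E_1^{0,q}-\dim E_\infty^{0,q}$ is upper semicontinuous for
$q=1$ and $q=\dim X-1$, by expressing it through Betti numbers and the
cohomology of the Schweitzer complex. The complexes formed by consecutive
columns, and their spectral sequences, appear for example in \cite{Men19}.

The two auxiliary propositions below rest on known ideas, and we prove both in
full. Semicontinuity of truncated Euler characteristics is classical for
Dolbeault and sheaf cohomology; see \cite{KS60,Fle81} and
\cite[\S2.C]{CDDR21}. Our proof of it for a block (Proposition
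\ref{prop-model}) is a case of the homological perturbation lemma \cite{Cra04},
with the regularity argument of Kuranishi theory \cite[Ch.\,4]{MK71}. The link
between $\chi^{p,q}$ and canonical deformations (Proposition
\ref{prop-canonical}) comes from Xia's work \cite[Thm.\,1.2]{Xia22}; see also
\cite[Cor.\,3.6]{WX23} and the reference given there.

\subsection{Conventions and notations}
\begin{enumerate}
\item Manifolds are compact, and $A^{a,b}=0$ unless $0\leq a,b\leq\dim X$. We
fix $(p,q)$ and put $k=p+q$.
\item As in \cite{WX23}, the fibers are identified with $X$ as smooth manifolds
in such a way that $\phi(t)$ is holomorphic in $t$ and $\phi(0)=0$. The disc
$\Delta$ is small, that is, we may shrink it finitely many times. Everything
below holds verbatim over a polydisc.
\item On $X$, we write $\square$ for the $\pb$-Laplacian, $\Hp$ for the
harmonic projection, and $K:=\pb^*G$. The Sobolev space of forms of order
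$s\in\Z_{\geq0}$ is $W^s$. The only analytic facts we use are elliptic
regularity and the Hodge decomposition for $\pb$, with $G:W^s\to W^{s+2}$
bounded.
\end{enumerate}

\section{The Fr\"olicher spectral sequence and truncated Euler characteristics}

For a finite-dimensional graded vector space $V$, put
$\chi(V):=\sum_{j\leq k}(-1)^{k-j}\dim V^j$. If $D$ is a differential on $V$,
then $\dim V^j=\dim H^j(V,D)+\rk D|_{V^j}+\rk D|_{V^{j-1}}$. Summing with signs
gives
\begin{equation}\label{eq-euler}
\chi\big(H(V,D)\big)=\chi(V)-\rk D|_{V^k}.
\end{equation}

\subsection{The spectral sequence of a block}
Let $Y$ be a complex manifold and $F^a=\bigoplus_{j\geq a}A^{j,\bullet}(Y)$.
For an interval $I\subseteq\Z$, possibly unbounded, the \emph{block}
$A_I(Y):=\bigoplus_{a\in I}A^{a,\bullet}(Y)$ is a subquotient $F^u/F^v$ of the
de Rham complex. We grade it by total degree and set
\[
\chi_I(Y):=\chi\big(H(A_I(Y))\big).
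\]
Thus $\chi_{\{p\}}=\chi^{p,q}$, while $\chi_\Z$ is an alternating sum of Betti
numbers.

\begin{lemma}\label{lem-count}
For every interval $I$,
\[
\chi_I(Y)=\sum_{a\in I}\chi_{\{a\}}(Y)
-\sum_{\substack{r\geq1\\ a,\,a+r\in I}}\rk d_r^{a,k-a}(Y).
\]
\end{lemma}

\begin{proof}
The spectral sequence of the filtered complex $A_I(Y)$ has the
finite-dimensional first page $\bigoplus_{a\in I}H_{\pb}^{a,\bullet}(Y)$, and it
reaches the graded space of $H(A_I(Y))$ after finitely many pages. Applying
\eqref{eq-euler} to each page gives the formula, with the differentials of
$A_I(Y)$ in place of those of $Y$.

It remains to see that the ranks agree when $a,a+r\in I$. In any filtered
complex, let $\wt Z_r$ be the image in $F^a/F^{a+1}$ of the elements $x\in F^a$
of degree $k$ with $dx\in F^{a+r}$. By the construction of the spectral
sequence \cite[\S5.4]{Wei94}, $E_r^{a,k-a}=\wt Z_r/\wt B_r$ for a subspace
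$\wt B_r\subseteq\wt Z_{r+1}$, and $\ker d_r^{a,k-a}=\wt Z_{r+1}/\wt B_r$. So
$\rk d_r^{a,k-a}=\dim\wt Z_r/\wt Z_{r+1}$. This number depends only on the
filtered complex $F^a/F^{a+r+1}$, which is the same for $A_I(Y)$ and $A_\Z(Y)$.
\end{proof}

\subsection{The deformed blocks}
The algebra automorphism $e^{i_{\phi(t)}}$ sends the local frame $dz^j$ to the
frame $dz^j+i_{\phi(t)}dz^j$ of $(1,0)$-forms on $X_t$. Since $F^a$ is the
$a$-th power of the ideal generated by the $(1,0)$-forms, it carries the
filtration of $X$ onto that of $X_t$. Moreover, $\phi(t)$ being integrable, one
has the standard identity \cite[Thm.\,3.4]{LRY15}
\[
e^{-i_{\phi(t)}}\,d\,e^{i_{\phi(t)}}=\pb+\p-L_t.
\]
Hence $A_I(X_t)$ is isomorphic to the fixed space $A_I:=A_I(X)$ with the
differential
\[
\delta_t:=\pb+\p_I-L_t,
\]
where $\p_I$ is $\p$ followed by the projection to $A_I$. Let
$\Hs_I\subset A_I$ be the finite-dimensional space of $\pb$-harmonic forms, and
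let $B:=\pb^*A_I$. The Hodge decomposition gives
\begin{equation}\label{eq-hodge}
A_I=\Hs_I\oplus B\oplus\pb B,\qquad K|_{\Hs_I\oplus B}=0,\qquad
K\pb b=b\quad(b\in B).
\end{equation}

\begin{proposition}\label{prop-model}
For $t$ in a small disc $\Delta$, there are differentials $D_t$ on $\Hs_I$,
holomorphic in $t$, with $H(\Hs_I,D_t)\cong H(A_I(X_t))$. Consequently
\begin{equation}\label{eq-usc}
\chi_I(X)-\chi_I(X_t)=\rk D_t|_{\Hs_I^k}-\rk D_0|_{\Hs_I^k}\geq0.
\end{equation}
\end{proposition}

\begin{proof}
Consider the operator
\[
T_t:=1+(\delta_t-\pb)K=(1-L_tK)+\p_IK
\]
on $A_I$. It is bounded on each $W^s$ and holomorphic in $t$.

{\bf Step 1: $T_t$ is invertible.} Since $L_0=0$, we may shrink $\Delta$ so
that $L_tK$ has norm less than $1$ on $W^0$ and the differential operator
$\square-L_t\pb^*$ is elliptic. Given $f\in W^s$, there is then a unique
$u\in W^0$ with $(1-L_tK)u=f$. It satisfies
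\[
(\square-L_t\pb^*)Gu=f-\Hp u\in W^s,
\]
so $Gu\in W^{s+2}$ and $u=\Hp u+\square Gu\in W^s$. Thus $1-L_tK$ is invertible
on $W^s$. This operator preserves bidegrees, whereas $\p_IK$ raises the
holomorphic degree. So $T_t$ is triangular, and is invertible on every $W^s$.
Its inverse therefore preserves smooth forms and is holomorphic in $t\in\Delta$
on every $W^s$.

{\bf Step 2: an acyclic subcomplex.} By \eqref{eq-hodge}, $T_t$ is the identity
on $\Hs_I\oplus B$, and $T_t\pb b=\delta_tb$ for $b\in B$. Applying $T_t$ to
the decomposition in \eqref{eq-hodge}, we find that $\delta_t$ is injective on
$B$ and
\[
A_I=\Hs_I\oplus B\oplus\delta_tB.
\]
So $B\oplus\delta_tB$ is an acyclic subcomplex, and the quotient by it has the
same cohomology as $(A_I,\delta_t)$. The projection onto $\Hs_I$ along this
subcomplex is $Q_t:=\Hp T_t^{-1}$. It identifies the quotient with $\Hs_I$,
carrying the differential $D_t:=Q_t\delta_t|_{\Hs_I}$. This is holomorphic in
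$t$, and $Q_t\delta_t=D_tQ_t$.

The equality in \eqref{eq-usc} now follows from \eqref{eq-euler}. The
inequality holds after shrinking $\Delta$, because the rank of a matrix is
lower semicontinuous.
\end{proof}

\subsection{Characterization of canonical unobstructedness}

\begin{proposition}\label{prop-canonical}
The deformations of $(p,q)$-forms on $X$ are canonically unobstructed if and
only if $\chi^{p,q}(X_t)$ is independent of $t$. In that case every
$\pb$-closed $(p,q)$-form has a canonical deformation.
\end{proposition}

\begin{proof}
Take $I=\{p\}$ in the preceding proof. Then $\delta_t=\pb-L_t$ and
$T_t=1-L_tK$, so $Q_0=\Hp$ and $D_0=0$. By \eqref{eq-usc}, $\chi^{p,q}(X_t)$ is
constant if and only if $D_t$ vanishes on $\Hs^{p,q}=\Hs_I^k$ for all $t$.

Assume that it vanishes, and let $\sigma_0\in A^{p,q}(X)$ be $\pb$-closed. The
operator $1-KL_t$ has the inverse $1+KT_t^{-1}L_t$. So the equation
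$\sigma=\sigma_0+KL_t\sigma$ has exactly one solution $\sigma(t)$, which is
smooth and holomorphic in $t$. We must show that $\delta_t\sigma(t)=0$. Since
$Q_t\delta_t\sigma_0=D_tQ_t\sigma_0=0$, the form $\delta_t\sigma_0$ is a
cocycle of $B\oplus\delta_tB$. It therefore equals $-\delta_tb$ for some
$b\in B$. The form $\sigma:=\sigma_0+b$ is $\delta_t$-closed, and so
\[
KL_t\sigma=K\pb\sigma=K\pb b=b=\sigma-\sigma_0.
\]
By uniqueness $\sigma=\sigma(t)$, as required.

Conversely, suppose that $\pb$-closed forms $\sigma_0^1,\dots,\sigma_0^m$
represent a basis of $H_{\pb}^{p,q}(X)$ and have canonical deformations
$\sigma^j(t)$. The forms $Q_t\sigma^j(t)$ lie in $\ker D_t$. They are a basis
of $\Hs^{p,q}$ for $t=0$, hence for $t$ near $0$. Thus $D_t|_{\Hs^{p,q}}=0$
near $0$, and on all of $\Delta$ by holomorphy.
\end{proof}

\section{Unobstructed deformations of $(p,q)$-forms}

\subsection{The counting identity}
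Partition $\Z$ into intervals $I_1,\dots,I_m$. Let $\rho(Y)$ be the sum of
$\rk d_r^{a,k-a}(Y)$ over all $a$ and all $r\geq1$ for which $a$ and $a+r$ lie
in different intervals. Apply Lemma \ref{lem-count} to each $I_\nu$, add, and
subtract the formula for $I=\Z$. This gives
\[
\rho(Y)=\sum_{\nu=1}^m\chi_{I_\nu}(Y)-\chi_\Z(Y).
\]
The fibers are diffeomorphic, so $\chi_\Z(X_t)=\chi_\Z(X)$. Therefore
\begin{equation}\label{eq-key}
\rho(X)-\rho(X_t)=\sum_{\nu=1}^m\big(\chi_{I_\nu}(X)-\chi_{I_\nu}(X_t)\big),
\end{equation}
and by \eqref{eq-usc} each summand on the right is nonnegative for
$t\in\Delta$.

\subsection{The first main theorem}

\begin{theorem}\label{thm-first}
The inequality \eqref{eq-main} holds for all $t\in\Delta$. If
$\rho^{p,q}(X)=0$, then $\rho^{p,q}(X_t)=0$ and $\chi^{p,q}(X_t)=\chi^{p,q}(X)$
for all $t\in\Delta$, and the deformations of $(p,q)$-forms on $X$ are
canonically unobstructed.
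\end{theorem}

\begin{proof}
Use the three intervals $(-\infty,p-1]$, $\{p\}$ and $[p+1,\infty)$. The
integers $a$ and $a+r$ lie in different intervals exactly when $a=p$, or
$a=p-i$ with $r\geq i\geq1$. So $\rho=\rho^{p,q}$. The middle summand in
\eqref{eq-key} is $\chi^{p,q}(X)-\chi^{p,q}(X_t)$, and \eqref{eq-main} follows.

If $\rho^{p,q}(X)=0$, then \eqref{eq-main} reads
\[
0\leq\chi^{p,q}(X)-\chi^{p,q}(X_t)\leq-\rho^{p,q}(X_t)\leq0,
\]
so all its terms vanish. Proposition \ref{prop-canonical} gives the last
assertion.
\end{proof}

\section{Deformation stability on higher pages}

Cutting the double complex once instead of twice gives the second main theorem.

\begin{theorem}\label{thm-second}
Let $r\geq1$. For all $t\in\Delta$,
\[
\sum_{\lambda\geq i\geq1}\rk d_\lambda^{p+r-i,q-r+i}(X_t)
\leq\sum_{\lambda\geq i\geq1}\rk d_\lambda^{p+r-i,q-r+i}(X).
\]
If the right side is zero, then in particular $d_\lambda^{p,q}(X_t)=0$ for all
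$\lambda\geq r$.
\end{theorem}

\begin{proof}
For the intervals $(-\infty,p+r-1]$ and $[p+r,\infty)$, the two sides are
$\rho(X_t)$ and $\rho(X)$. So the inequality follows from \eqref{eq-key}. The
terms with $i=r$ give the last assertion.
\end{proof}

\section{An example}

The upper bound in \eqref{eq-main} can be attained when $\rho^{p,q}(X)>0$.

\begin{example}
Let $X$ be the Iwasawa manifold, with holomorphic coframe
$\varphi^1,\varphi^2,\varphi^3$ satisfying $d\varphi^1=d\varphi^2=0$ and
$d\varphi^3=-\varphi^1\wedge\varphi^2$. Its only nonzero Fr\"olicher
differentials are the $d_1^{1,q}$; see \cite[\S5.1]{WX23}. The space
$H_{\pb}^{1,1}(X)$ has the basis $\varphi^i\wedge\bar\varphi^j$ with $i\leq3$
and $j\leq2$. The image of $d_1^{1,1}$ is spanned by the two independent
classes $\varphi^1\wedge\varphi^2\wedge\bar\varphi^j$. Hence $\rho^{2,0}(X)=2$.

Since $\chi^{2,0}=h^{2,0}$ and $h^{2,0}(X)=3$, inequality \eqref{eq-main}
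becomes
\[
h^{2,0}(X_t)\geq1+\rho^{2,0}(X_t).
\]
Nakamura \cite{Nak75} found arbitrarily small deformations with
$h^{2,0}(X_t)=1$. For these, $\rho^{2,0}(X_t)=0$ and equality holds.
\end{example}

\end{document}
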